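\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\gr}{\on{gr}}
\newcommand{\qgr}{\on{qgr}}
\newcommand{\rk}{\on{rk}}
\newcommand{\tr}{\on{tr}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\PS}{\mathsf{PS}}
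\newcommand{\CM}{\mathsf{CM}}
\newcommand{\Kr}{\mathsf{Kr}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title{Perverse Bundles as First-Order Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Nevins identified the moduli of framed perverse bundles on $T^*X$, and of framed $\D$-bundles on a smooth curve $X$, with the cotangent bundle and a twisted cotangent bundle of the stack of framed torsion sheaves on $X$. We give a short proof, valid for all curves, in all ranks and in families. Each such bundle is canonically the two-term complex defined by a first-order operator between two coherent sheaves on $X$, and one fiber product turns this operator into a covector on a Quot scheme. Neither dg categories nor microlocalization are used. The proof also corrects the normalization of the twist: half-forms are needed when $X$ is projective of genus other than one.
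\end{abstract}

\maketitle

\section{Introduction}

Consider matrices $\sX,\sY\in\gl_n$, $i:\C^r\to\C^n$ and $j:\C^n\to\C^r$ subject to
\begin{equation}\label{CM eq}
[\sX,\sY]+ij=-\lambda I .
\end{equation}
For $\lambda=0$ this is the ADHM equation, whose stable solutions describe framed torsion-free sheaves on the plane. For $\lambda=1$ and $r=1$ its solutions, up to conjugation, form the Calogero-Moser space \cite{Wi}. Berest and Wilson \cite{BW1,BW2}, building on \cite{CH}, showed that these spaces classify the ideals of the first Weyl algebra.

Ben-Zvi and Nevins \cite{BN} extended both statements to any smooth connected quasiprojective complex curve $X$ with a vector bundle $V$. The pair $(\sX,i)$ is replaced by a torsion sheaf $Q$ of length $n$ with a homomorphism $i:V\to Q$. Such pairs form a smooth stack $\PS_n(X,V)$, the {\em perverse symmetric power}. Each line bundle $\Lambda$ on $X$ gives a determinant line bundle $\Det_\Lambda$ on this stack, with fiber $\bigwedge^n\Gamma(\Lambda\ot Q)$. The {\em Calogero-Moser space} $\CM_n(X,V)$, proposed by Ginzburg for $V=\Oo$, is the twisted cotangent bundle associated to $\Det_\Oo^{-1}$. We recall its construction by Hamiltonian reduction in Section \ref{reduction}.

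The objects to be classified are complexes on the ruled surface compactifying $T^*X$, or on its quantization, that are identified with $V$ at infinity. They are called {\em perverse vector bundles} and {\em $\D$-bundles} respectively (Definition \ref{bundle def}). Write $\D(\cL)$ for the sheaf of differential operators on a line bundle $\cL$, and fix a line bundle $\theta$ with an isomorphism $\theta^{\ot 2}\cong\Omega_X$. We prove the main theorem of \cite{BN} (Theorem 1.4 there) in the following form.

\begin{thm}\label{main}
Let $n\geq 0$.
\begin{enumerate}
\item The moduli stack of $V$-framed perverse vector bundles on $T^*X$ with $c_2=n$ is isomorphic to $T^*\PS_n(X,V)$.
\item For any line bundle $\cL$, the moduli stack of $V$-framed $\D(\cL)$-bundles with $c_2=n$ is isomorphic to the twisted cotangent bundle of $\PS_n(X,V)$ associated to the dual of $\Det_{\theta\ot\cL^{-1}}$.
\item If $X$ is affine or of genus one, the moduli stack of $V$-framed $\D_X$-bundles with $c_2=n$ is isomorphic to $\CM_n(X,V)$.
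\end{enumerate}
\end{thm}

The bundle $\theta$ does not appear in \cite{BN}, where $\D_X$ is matched with $\Det_\Oo^{-1}$ on every curve. By (3), that statement holds as written for affine curves and in genus one. For every other curve it fails, already when $V=\Oo$ and $n=1$ (Proposition \ref{counter}). By (2), it becomes true on all curves after either of two adjustments. One may keep $\D_X$ and take ``the determinant line bundle'' to be $\Det_\theta$. Or one may keep $\CM_n(X,V)$ and take $\D$ to be the sheaf $\D(\theta)$ of operators on half-forms.

\subsection{Techniques and Outline}
Let $T$ be the tangent sheaf and $\D^1$ the sheaf of operators of order at most one; in the commutative case $\D^1=\Oo\oplus T$. We identify both sides of Theorem \ref{main} with the stack of diagrams of coherent sheaves
\begin{equation}\label{Kr diagram}
\begin{CD}
0 @>>> V @>>> E @>{\sigma}>> T\ot Q @>>> 0\\
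@. @V{i}VV @V{\phi}VV @| @.\\
0 @>>> Q @>>> \D^1\ot Q @>>> T\ot Q @>>> 0
\end{CD}
\end{equation}
with exact rows, the lower row being the symbol sequence. We call these {\em Kronecker data}. The bundle attached to \eqref{Kr diagram} is the filtered complex $\D\ot E\to\D\ot Q$ induced by $\phi$. The covector attached to it is the fiber product of $E$ with a canonical resolution of $T\ot Q$.

The proof in \cite{BN} describes a bundle $M$ by the direct images to $X$ of $M$ and $M(-1)$. The first of these is a cone, so the resulting data are morphisms in a derived category. They are glued and put in families by means of dg categories, and computed by a microlocal \v{C}ech complex. In effect we use $M(-1)$ and $M(-2)$ instead. Both direct images are then single sheaves, namely $Q$ and (up to a twist) $E$. Morphisms of bundles become commuting squares, so there are no homotopies to keep track of. Perversity, torsion-freeness and the value of $c_2$ are all read off from one snake lemma.

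Section \ref{background} contains the definitions. In Section \ref{presentation} we obtain a two-term presentation of an arbitrary complex from the Koszul complex of two commuting variables. Section \ref{Kronecker} identifies bundles with Kronecker data, and Section \ref{covectors} identifies Kronecker data with covectors. Section \ref{explicit} treats the case $n=1$ and recovers \eqref{CM eq}. From \cite{BN} we take only definitions. The other inputs are general facts about derived categories, quasi-finite morphisms and Quot schemes, stated where they are used.

\subsection{Acknowledgments}
Several ideas used here are due to others. The plan of passing through linear algebra on $X$ and then through a Quot scheme is that of \cite{BN}, where the first step is credited to unpublished work of Katzarkov, Orlov and Pantev. Proposition \ref{triangle prop} is a form of the decomposition of Beilinson and Orlov \cite{Be,Or1}. For noncommutative ruled surfaces see \cite{BN}, \cite[Theorem~5.1]{MOU} and \cite{Ra}. Our direct proof of it uses truncation of graded modules as in \cite{Or2}.

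The description of ideals of $\D$ by differential conditions at finitely many points goes back to Cannings and Holland \cite{CH}. The bimodule $\Oo(\Delta)$ of Section \ref{covectors} is the bimodule of double derivations of Crawley-Boevey \cite{CB}, on whose work Berest and Chalykh \cite{BC} based their classification of ideals on affine curves. Its relation to half-forms (Lemma \ref{half}) is due to Ginzburg and Wilson; see \cite[Section~13.4]{Gi} and the appendix to \cite{BC}. Finally, Choi and Xu \cite{CX} study {\em truncated connections}, which are operators similar to $\phi$ with a target of positive rank. They identify moduli of generically cyclic truncated connections with open subsets of rank one Calogero-Moser spaces carrying an additional twist.

\section{Graded Modules and Perverse Bundles}\label{background}

We regard stacks as functors on noetherian affine $\C$-schemes $S=\on{Spec}B$. We write $X_S=X\times S$ and keep the same names for sheaves pulled back from $X$. Unlabelled tensor products are over $\Oo$, and $D^b(X_S)$ is the bounded derived category of coherent sheaves. Put $r=\rk V$.

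\subsection{The Rees Algebra}
Let $\D$ be either $\Sym T$ or $\D(\cL)$, filtered by order, with $\D^{-1}=0$. Its Rees algebra $\cR=\bigoplus_k\D^kt^k$ is locally noetherian, $t$ is central, and $\cR/t\cR=\Sym T$. Locally on $X$ we may choose $\xi\in\cR_1$ whose symbol generates $T$. Then $t$ and $\xi$ commute, and multiplication gives bijections
\begin{equation}\label{PBW}
\Oo\ot_\C\C[t,\xi]\;\cong\;\cR\;\cong\;\C[t,\xi]\ot_\C\Oo .
\end{equation}

Let $\gr\cR$ be the category of locally finitely generated, quasicoherent graded left $\cR$-modules on $X_S$. Let $\pi:\gr\cR\to\qgr\cR$ be its quotient by the {\em bounded} modules, those that vanish in large degree. For any Serre quotient, the bounded derived category is the Verdier quotient by the complexes with cohomology in the Serre subcategory \cite[Theorem~3.2]{Mi}. In our case a morphism has such a cone exactly when it is a quasi-isomorphism in large graded degree. So every object of $D^b(\qgr\cR)$ has the form $\pi L$, and
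\begin{equation}\label{colim}
\Hom(\pi L,\pi L')=\varinjlim_m\Hom_{D^b(\gr\cR)}(L_{\geq m},L').
\end{equation}

For $N\in\qgr\cR$, let $\omega N$ be the graded module whose degree $k$ part is the sheaf of homomorphisms $\pi\cR(-k)\to N$. The functor $\omega$ is left exact, and the kernel of $L\to\omega\pi L$ is the largest bounded submodule of $L$. {\em Restriction to infinity} is the derived functor of $L\mapsto L/tL$,
\[
i_\infty^*:D^b(\qgr\cR)\longrightarrow D^b(\qgr\Sym T)=D^b(X_S).
\]
A {\em $V$-framing} of $M$ is an isomorphism $i_\infty^*M\cong V$.

\subsection{Perverse Bundles}
Suppose first that $B$ is an algebraically closed field. An object $N\in\qgr\cR$ is {\em torsion-free} if it is the image of a torsion-free module. It is {\em zero-dimensional} if $\omega N$ has finite support on the curve and its graded pieces have bounded length. The following is \cite[Definitions~2.11 and~2.15]{BN}.

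\begin{defn}\label{bundle def}
A {\em $V$-framed perverse $\D$-bundle} is a $V$-framed object $M$ such that
\begin{enumerate}
\item $\cH^j(M)=0$ for $j\neq0,1$, and $\cH^1(M)$ is zero-dimensional;
\item $\cH^0(M)$ is torsion-free, and $(\omega\cH^0(M))_k$ is locally free of rank $(k+1)r$ for all $k\geq-1$.
\end{enumerate}
Its second Chern class is $c_2(M)=c+c'$. Here $c$ is the length of the cokernel of the map $\omega\cH^0(M)\to\Sym T\ot V$ given by the framing, and $c'$ is the length of $(\omega\cH^1(M))_k$ for $k\gg0$.
\end{defn}

For $\D=\Sym T$ these are the framed perverse vector bundles on $T^*X$. For $\D=\D(\cL)$ they are the framed $\D$-bundles; see Remark \ref{honest}. For general $S$, an $S$-point of the moduli stack with $c_2=n$ is a $V$-framed object of $D^b(\qgr\cR)$ whose derived geometric fibers are all perverse $\D$-bundles with $c_2=n$.

\section{Koszul Complex and Two-Term Presentation}\label{presentation}

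For $N\in D^b(X_S)$ put $N\tw{k}=\pi(\cR(k)\ot N)$. In this section we compute the morphisms between these objects, and show that every complex is built from two of them.

The tool is the sequence of $(\cR,\Oo)$-bimodules
\begin{equation}\label{Koszul}
0\to\cR(-2)\ot T\to\cR(-1)\ot\D^1\to\cR\to\Oo\to0 .
\end{equation}
Here $\D^1$ is identified with $\cR_1$ and the middle map is multiplication. The first map is $a\ot\bar\eta\mapsto a\eta\ot t-at\ot\eta$, where $\eta\in\cR_1$ is any lift of $\bar\eta\in T$. Locally this is the Koszul complex for right multiplication by $t$ and $\xi$, so it is exact by \eqref{PBW}. Its terms are flat right $\Oo$-modules, so it stays exact when tensored with a sheaf.

\begin{lemma}\label{Hom lemma}
For $N,N'\in D^b(X_S)$ and $l\geq k-1$,
\[
\Hom(N\tw{k},N'\tw{l})=\Hom(N,\D^{l-k}\ot N').
\]
\end{lemma}

\begin{proof}
After a shift of grading we may assume that $l=0$. Put $L=\cR(k)\ot N$ and $L'=\cR\ot N'$. By adjunction the right side is $\Hom_{D^b(\gr\cR)}(L,L')$. So by \eqref{colim} it suffices to show that $\Ext^\bullet(L/L_{\geq m},L')=0$. Now $L/L_{\geq m}$ lives in finitely many graded degrees, all at least $-1$. By d\'evissage we may therefore assume that $N'$ is a sheaf, and replace $L/L_{\geq m}$ by a coherent sheaf $N''$ placed in one graded degree $e\geq-1$.

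Compute $\Ext$ among quasicoherent graded modules. Resolving $L'$ by the \v{C}ech complex of a finite affine cover, we may assume that $X$ is affine and that \eqref{PBW} holds. Resolving $N''$ by free $\Oo$-modules, we may assume that $N''=\Oo$. Then \eqref{Koszul} is a free resolution, and the $\Ext$ groups are the cohomology of
\[
L'_e\to(L'_{e+1})^{\oplus2}\to L'_{e+2}.
\]
This is a graded piece of the Koszul complex of $t,\xi$ acting on $L'=\C[t,\xi]\ot_\C N'$. It is exact, since $e\neq-2$.
\end{proof}

\begin{lemma}\label{generation}
The objects $\cR(k)\ot N$ generate $D^b(\gr\cR)$ as a triangulated category.
\end{lemma}

\begin{proof}
Put $\overline L=\Oo\ot^{\mathbf L}_\cR L$. By \eqref{PBW} the right module $\Oo$ also has a Koszul resolution of length two, so $\overline L$ is a bounded complex. Its cohomology is finitely generated over $\Oo$, because $\cR$ is locally noetherian. Hence only finitely many of its graded pieces $\overline L_d$ are nonzero in $D^b(X_S)$. We use induction on their number.

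If $L\neq0$, let $d$ be least with $L_d\neq0$ in $D^b(X_S)$. Then $\overline L_d=L_d$, and the map $\cR(-d)\ot L_d\to L$ induces the inclusion of the summand $\overline L_d$ into $\overline L$. So passing to the cone of this map lowers the number by one.
\end{proof}

\begin{corollary}\label{large k}
If $L\in\gr\cR$, then $(\omega\pi L)_k=L_k$ for $k\gg0$.
\end{corollary}

\begin{proof}
Consider the complexes $L$ such that, for $k\gg0$, the functor $\pi$ is bijective on $\Ext^\bullet(\cR(-k),L)$ over every open subset of $X$. They form a triangulated subcategory, which is everything by Lemmas \ref{Hom lemma} and \ref{generation}.
\end{proof}

\begin{prop}\label{triangle prop}
Every $M\in D^b(\qgr\cR)$ lies in an exact triangle
\begin{equation}\label{triangle}
M\to E\tw{0}\to Q\tw{1}\to M[1],
\end{equation}
with $E,Q\in D^b(X_S)$ and the middle map induced by some $\phi:E\to\D^1\ot Q$.
\end{prop}

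\begin{proof}
By Lemma \ref{Hom lemma}, the objects $N\tw{k}$ with $k$ fixed form a full triangulated subcategory $\cA_k$, and $\Hom(\cA_1,\cA_0)=0$. For such a pair, the objects $M$ admitting a triangle $A_1\to M\to A_0$ with $A_k\in\cA_k$ form a triangulated subcategory \cite[Lemma~3.1]{Bo}. From \eqref{Koszul} we have exact triangles
\[
(T\ot N)\tw{k-2}\to(\D^1\ot N)\tw{k-1}\to N\tw{k}.
\]
Since $T$ is invertible, upward and downward induction on $k$ shows that this subcategory contains every $\cA_k$. By Lemma \ref{generation} it contains every object. The existence of $\phi$ follows from Lemma \ref{Hom lemma}.
\end{proof}

Let $\sigma:E\to T\ot Q$ be the {\em symbol} of $\phi$, that is, its composite with $\D^1\to T$. We have $i_\infty^*N\tw{k}=T^{k}\ot N$, and $\sigma$ is the reduction of $\phi$ modulo $t$. So if $M$ is $V$-framed, restricting \eqref{triangle} to infinity gives an exact triangle
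\begin{equation}\label{infinity}
V\to E\xrightarrow{\sigma}T\ot Q\to V[1].
\end{equation}
In particular, if $Q$ is a sheaf (in degree zero) then so is $E$, and \eqref{infinity} is a short exact sequence.

\section{Perverse Bundles and Kronecker Data}\label{Kronecker}

We now determine when the object $M$ in \eqref{triangle} is a perverse bundle, first over a field and then in families.

\subsection{Calculation over a Field}
Let $B$ be an algebraically closed field. Given any map of coherent sheaves $\phi:E\to\D^1\ot Q$, let $Z$ and $C$ be the kernel and cokernel of the induced map $\cR\ot E\to\cR(1)\ot Q$. Thus $Z_{-1}=0$ and $C_{-1}=Q$. Multiplication by $t$ is injective on the source and on the target, so for $k\geq0$ the snake lemma gives
\begin{equation}\label{snake}
0\to Z_{k-1}\xrightarrow{t}Z_k\to T^k\ot\ker\sigma\to C_{k-1}\xrightarrow{t}C_k\to T^k\ot\on{coker}\sigma\to0 .
\end{equation}
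In the next statement we allow coherent complexes that are only bounded above, since it will be applied to derived fibers.

\begin{prop}\label{field prop}
Let $M$ be a $V$-framed object in a triangle \eqref{triangle}. Then $M$ is a perverse $\D$-bundle if and only if $Q$ is a torsion sheaf in degree zero. In that case $c_2(M)$ is the length of $Q$.
\end{prop}

\begin{proof}
Suppose that $M$ is a perverse bundle, and let $j\neq0$. By \eqref{infinity} the symbol of $\cH^j(\phi)$ is injective. Apply \eqref{snake} to $\cH^j(\phi)$. It shows that $t$ is injective on the corresponding cokernel $C$, so $C\subset\omega\pi C$. The long exact sequence of \eqref{triangle} gives $\pi C\subset\cH^{j+1}(M)$. Hence
\[
\cH^j(Q)=C_{-1}\subset\big(\omega\cH^{j+1}(M)\big)_{-1}.
\]
The right side vanishes by Definition \ref{bundle def}: by (2) if $j=-1$, and by (1) otherwise. So $Q$ is a sheaf.

In both directions we may therefore assume that $E$ and $Q$ are sheaves, with $\sigma$ surjective and $\ker\sigma=V$. Let $Z$ and $C$ now refer to $\phi$ itself, so that $\cH^0(M)=\pi Z$ and $\cH^1(M)=\pi C$. Lemma \ref{Hom lemma} and the left exactness of $\omega$ give $(\omega\pi Z)_k=Z_k$ for $k\geq-1$. Since $Z_{-1}=0$ and $t$ is injective on $\omega\pi Z$, in fact $\omega\pi Z=Z$. Also $(\omega\pi C)_k=C_k$ for $k\gg0$, by Corollary \ref{large k}. Now
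\[
\rk Z_k-\rk C_k=(k+1)\rk E-(k+2)\rk Q=(k+1)r-\rk Q .
\]
If $M$ is a perverse bundle, the left side is $(k+1)r$ for $k\gg0$. So $Q$ is torsion.

Conversely, let $Q$ be torsion of length $n$. By \eqref{snake} the maps $t:C_{k-1}\to C_k$ are onto for $k\geq0$. So the lengths $n_k$ of the $C_k$ decrease from $n_{-1}=n$ to a stable value $c'$. Then $t$ acts invertibly on $\pi C$, hence on $\omega\pi C$. All graded pieces of $\omega\pi C$ are thus isomorphic and of length $c'$, and $\pi C$ is zero-dimensional.

Again by \eqref{snake}, $Z_k/tZ_{k-1}$ is a subsheaf of $T^k\ot V$ of colength $n_{k-1}-n_k$. By induction $Z_k$ is locally free of rank $(k+1)r$. Adding the colengths gives $c=n-c'$. Finally, $t$ is injective on $Z$, and $Z/tZ\subset\Sym T\ot V$ is torsion-free over $\cR/t\cR$. So $Z$ is torsion-free: in a relation $az=0$ with $a,z\neq0$, we could cancel all factors of $t$ from $a$ and $z$ and then reduce modulo $t$.
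\end{proof}

\begin{remark}\label{honest}
Let $\D=\D(\cL)$. The cokernel $\varinjlim C_k$ of $\D\ot E\to\D\ot Q$ is a $\D$-module of finite dimension $c'$. Taking the trace of $[\partial,x]=1$ at each point of its support gives $c'=0$. So $\cH^1(M)=0$, and $M$ is the torsion-free $\D$-module $\ker(\D\ot E\to\D\ot Q)$, filtered by the $Z_k$.
\end{remark}

\subsection{Moduli of Perverse Bundles}
A {\em family of torsion sheaves of length $n$} is an $S$-flat coherent sheaf on $X_S$ whose support is finite over $S$ and whose fibers have length $n$.

\begin{defn}
A {\em Kronecker datum} over $S$ consists of such a family $Q$, a map of coherent sheaves $\phi:E\to\D^1\ot Q$ with surjective symbol $\sigma$, and an isomorphism $V\cong\ker\sigma$. We denote the stack of these data by $\Kr_n(\D,V)$.
\end{defn}

The map $\phi$ carries $V$ into $Q\subset\D^1\ot Q$. So a Kronecker datum is the same as a diagram \eqref{Kr diagram}, and $\Kr_n(\D,V)$ maps to $\PS_n(X,V)$.

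\begin{thm}\label{first iso}
The functor $\Phi(Q,E,\phi)=\big[E\tw{0}\to Q\tw{1}\big]$, with terms in degrees $0$ and $1$, is an isomorphism from $\Kr_n(\D,V)$ to the moduli stack of $V$-framed perverse $\D$-bundles with $c_2=n$.
\end{thm}

\begin{proof}
The sheaves $Q$ and $E$ are $S$-flat, so $\Phi$ commutes with base change. The restriction of $\Phi(Q,E,\phi)$ to infinity is the complex $\sigma:E\to T\ot Q$, so a framing is the same as an isomorphism $V\cong\ker\sigma$. By Proposition \ref{field prop}, $\Phi$ takes values in the stated stack.

{\em Objects.} Let $M$ be an $S$-point of that stack, and choose a triangle \eqref{triangle}. It restricts to a triangle of the same form on each geometric fiber. By Proposition \ref{field prop}, each derived fiber $Q_s$ is a sheaf of length $n$.

It follows as usual (compare \cite[Lemma~4.3]{Br}) that $Q$ is an $S$-flat sheaf. Indeed, $\cH^{j}(Q)=0$ for $j>0$ by Nakayama's lemma. Then $\on{Tor}_1^B(\cH^0(Q),k(s))$ is a quotient of $\cH^{-1}(Q_s)=0$, so $\cH^0(Q)$ is flat. Then $\tau_{<0}Q$ has zero fibers, so it vanishes.

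The support $\Sigma$ of $Q$ is quasi-finite and separated over $S$. Hence, \'etale locally near any $s\in S$, we have $\Sigma=\Sigma'\sqcup\Sigma''$ with $\Sigma'$ finite and $\Sigma''_s$ empty \cite[18.12.1]{EGA}. Near $s$, the sheaf $Q|_{\Sigma'}$ is locally free of rank $n$ over the base. Since all fibers of $Q$ have length $n$, the set $\Sigma''$ is empty there. So $\Sigma$ is finite over $S$. Now \eqref{infinity} makes $(Q,E,\phi)$ a Kronecker datum, and \eqref{triangle} gives $M\cong\Phi(Q,E,\phi)$.

{\em Morphisms.} Let $M=\Phi(Q,E,\phi)$ and $M'=\Phi(Q',E',\phi')$. Since $\Hom(\cA_1,\cA_0)=0$, any $f:M\to M'$ extends uniquely to a morphism of the triangles \eqref{triangle} \cite[1.1.9]{BBD}. By Lemma \ref{Hom lemma} this gives maps of sheaves $f_E:E\to E'$ and $f_Q:Q\to Q'$ with $\phi'f_E=(1\ot f_Q)\phi$. Every such pair arises in this way, from the chain map that it defines.

Suppose that the pair is zero. As $f_Q=0$, the map $f$ factors through some $g:E\tw{0}\to M'$. The composite of $g$ with $M'\to E'\tw{0}$ is $f_E=0$, by uniqueness. So $g$ lifts to an element of
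\[
\Hom(E\tw{0},Q'\tw{1}[-1])=\Ext^{-1}(E,\D^1\ot Q')=0,
\]
and $f=0$. Thus morphisms correspond bijectively to pairs. A morphism respects the framings exactly when $f_E$ is the identity on $V$.
\end{proof}

The last argument also gives $\Ext^{j}(M,M')=0$ for $j<0$. So passing to a dg enhancement, as in \cite{BN}, does not change the moduli stack.

\section{Kronecker Data as Covectors}\label{covectors}

In this section we realize $\Kr_n(\D,V)$ as a Hamiltonian reduction. We treat two cases together: $\lambda=0$ with $\D=\Sym T$, and $\lambda=1$ with $\D=\D(\theta)$. All maps of extensions are understood to induce the identity on the quotient.

\subsection{A Canonical Extension}
View $\Oo_X$-bimodules as sheaves on $X\times X$, with the first factor acting on the left. Let $\Delta$ be the diagonal. Put $\cF_1=\Oo(\Delta)$ and $\cF_0=\Oo\oplus\Delta_*T$. Each is an extension of $\Delta_*T$ by $\Oo_{X\times X}$. For $\cF_1$ the quotient map sends $1/(x_2-x_1)$ to $\partial/\partial x$, where $x$ is a local coordinate.

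\begin{lemma}\label{half}
There is a canonical isomorphism $\cF_\lambda/\Oo(-\Delta)\cong\D^1$ of bimodule extensions of $T$ by $\Oo_X$.
\end{lemma}

\begin{proof}
This is clear for $\lambda=0$. For $\lambda=1$, let a kernel $\kappa$ act on half-forms by $f\mapsto\on{Res}_{x_2=x_1}\kappa(x_1,x_2)f(x_2)$. This identifies $\D^1$ with $(\theta\boxtimes\theta)(2\Delta)/(\theta\boxtimes\theta)$. Locally along $\Delta$, choose a section $\gamma$ of $(\theta\boxtimes\theta)(\Delta)$ that acts as the identity and is odd under the exchange of factors. To find one, take the odd part of any section acting as the identity. Multiplication by $\gamma$ is an isomorphism $\Oo(\Delta)/\Oo(-\Delta)\to\D^1$. It takes $1$ to the identity, and $1/(x_2-x_1)$ to an operator with symbol $\partial/\partial x$.

The ratio of two choices of $\gamma$ is a symmetric function equal to $1$ on $\Delta$. The exchange acts by $-1$ on $\Oo(-\Delta)/\Oo(-2\Delta)$, so the ratio is $1$ modulo $\Oo(-2\Delta)$. Hence the local isomorphisms agree.
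\end{proof}

Let $Q$ be a family of torsion sheaves of length $n$. Then $H=\Gamma(Q)$ is a projective $B$-module of rank $n$. Put $F_\lambda=p_{1*}(\cF_\lambda\ot p_2^*Q)$, where $p_1,p_2:X\times X\times S\to X_S$ are the projections. Lemma \ref{half} gives a map of extensions
\begin{equation}\label{F diagram}
\begin{CD}
0 @>>> \Oo\ot_BH @>>> F_\lambda @>>> T\ot Q @>>> 0\\
@. @V{q}VV @VVV @| @.\\
0 @>>> Q @>>> \D^1\ot Q @>>> T\ot Q @>>> 0,
\end{CD}
\end{equation}
in which $q$ is the evaluation map, a surjection. The upper row is exact because $\Delta_*T$ is flat over the second factor and $p_1$ is finite on the support of $p_2^*Q$. It splits if $\lambda=0$.

The extension $F_1$ yields the form of Serre duality that we need. A star denotes the dual over $B$.

\begin{lemma}\label{duality}
Let $K$ be a vector bundle on $X_S$. Then $\Hom(T\ot Q,K)=0$, and there is an isomorphism
\[
\Ext^1(T\ot Q,K)\cong\Hom(K,Q)^*,
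\]
natural in $K$ and compatible with base change and with isomorphisms of $Q$. The pushout of $F_\lambda$ along $u:\Oo\ot_BH\to K$ corresponds to the functional $h\mapsto\lambda\tr_H(hu)$.
\end{lemma}

\begin{proof}
The support of $Q$ is finite over $S$. So the groups in question localize on $S$ and depend only on a neighborhood of the support. Shrinking $S$ and $X$, we may assume that $X_S=\on{Spec}A$. Let $A^e=A\ot_BA$, and let $I\subset A^e$ be the invertible ideal of the diagonal. Then $F_1=I^{-1}\ot_{A^e}(A\ot_BH)$ is a summand of a sum of copies of $A\ot_BH$. So the upper row of \eqref{F diagram} with $\lambda=1$ is a projective resolution of $T\ot Q$.

Apply $\Hom_A(-,K)$ to this resolution. With $W=\Hom_B(H,K)=K\ot_BH^*$, we get the multiplication map $I\ot_{A^e}W\to W$. We claim that
\[
0\to I\ot_{A^e}W\to W\to\Hom_A(K,H)^*\to0
\]
is exact, where the last map sends $u$ to $h\mapsto\tr_H(hu)$. It suffices to check this for $K=A$. In that case the sequence is obtained by applying $-\ot_AH^*$ to $0\to I\to A^e\to A\to0$, which splits as a sequence of right $A$-modules. This proves the claim. The trace formula determines the resulting isomorphism, so it is natural and the local isomorphisms glue.
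\end{proof}

\subsection{Hamiltonian Reduction}\label{reduction}
Let $P$ be the space of triples $(Q,i,q)$, where $(Q,i)\in\PS_n(X,V)$ and $q:\Oo^n\to Q$ is given by a basis of $\Gamma(Q)$. The group $GL_n$ acts by $q\mapsto qg$, with quotient stack $\PS_n(X,V)$. Let $\mu:T^*P\to\gl_n^*$ be the moment map, which evaluates a covector on the vector fields of the action. As in \cite[Section~5]{BN}, the two stacks of interest are
\[
T^*\PS_n(X,V)=[\mu^{-1}(0)/GL_n],\qquad\CM_n(X,V)=[\mu^{-1}(-\tr)/GL_n].
\]
The second is the stack of connections on $\Det_\Oo^{-1}$, since the basis trivializes that bundle by a section of weight $\det^{-1}$.

The surjection $w=(i,-q):V\oplus\Oo^n\to Q$ makes $P$ an open subscheme of the Quot scheme of $V\oplus\Oo^n$. Its kernel is the vector bundle
\[
K=V\times_Q\Oo^n,\qquad\text{with projections }\alpha:K\to V,\quad\beta:K\to\Oo^n .
\]
The Quot scheme of length $n$ quotients of a vector bundle on a smooth curve is smooth, and its tangent module at an $S$-point is $\Hom(K,Q)$; see \cite[Section~2.2]{HL}. We fix the sign so that a deformation $w+\epsilon\dot w$ corresponds to $\dot w|_K$.

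\begin{thm}\label{second iso}
There is an isomorphism $\Kr_n(\D,V)\cong[\mu^{-1}(-\lambda\tr)/GL_n]$ over $\PS_n(X,V)$.
\end{thm}

\begin{proof}
Fix an $S$-point $(Q,i,q)$ of $P$, and use the basis to identify $\Oo^n$ with $\Oo\ot_BH$. By Lemma \ref{duality}, a covector at this point is an extension
\[
0\to K\to G\to T\ot Q\to0,
\]
and extensions of $T\ot Q$ by vector bundles have no nontrivial automorphisms. An element $a\in\gl_n$ gives the tangent vector $-qa\beta$. Therefore
\[
\mu(G)(a)=-\langle\beta_*G,qa\rangle,\qquad\text{while}\qquad\langle F_\lambda,qa\rangle=\lambda\tr a .
\]
The maps $qa$ span $\Hom(\Oo^n,Q)$. So $\mu(G)=-\lambda\tr$ if and only if $\beta_*G\cong F_\lambda$. Equivalently, $\beta$ extends to a map of extensions $b:G\to F_\lambda$, which is then unique.

Given such a $G$, put $J=\ker\alpha$. Then $K/J=V$, and $\beta$ maps $J$ isomorphically onto $\ker q$. By \eqref{F diagram} we have $F_\lambda/\ker q=\D^1\ot Q$. So $b$ induces
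\[
\phi:\;E=G/J\longrightarrow\D^1\ot Q,
\]
which is a Kronecker datum over $(Q,i)$. Conversely, given a Kronecker datum over $(Q,i)$, put
\[
G=E\times_{\D^1\ot Q}F_\lambda .
\]
Since $F_\lambda\to\D^1\ot Q$ is onto, $G$ is an extension of $T\ot Q$ by $V\times_Q\Oo^n=K$. Its projection to $F_\lambda$ extends $\beta$.

These constructions are mutually inverse. The projection from the fiber product to $E$ is onto with kernel $J$. In the other order, $G\to(G/J)\times_{\D^1\ot Q}F_\lambda$ is a map of extensions that is the identity on $K$, hence an isomorphism.

Both constructions commute with base change, and they do not involve the basis once $\Oo^n$ is written as $\Oo\ot_BH$. So they identify $\mu^{-1}(-\lambda\tr)$ equivariantly with the $GL_n$-torsor of bases of $\Gamma(Q)$ over $\Kr_n(\D,V)$.
\end{proof}

The passage from $G$ to $(E,\phi)$ is a pushout. So the action of $T^*\PS_n(X,V)$ on $\CM_n(X,V)$ by addition of covectors becomes Baer sum of the diagrams \eqref{Kr diagram}.

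\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{first iso} and \ref{second iso} give (1), and they give (2) for $\cL=\theta$. For general $\cL$ put $\Lambda=\theta\ot\cL^{-1}$, so that $\Lambda\ot\D(\cL)\ot\Lambda^{-1}=\D(\theta)$. Tensoring \eqref{Kr diagram} with $\Lambda$ identifies $\Kr_n(\D(\cL),V)$ with $\Kr_n(\D(\theta),\Lambda\ot V)$. This covers the isomorphism $\PS_n(X,V)\cong\PS_n(X,\Lambda\ot V)$, which pulls $\Det_\Oo$ back to $\Det_\Lambda$. Hence (2) holds.

If $X$ is affine, then $\theta$ has a connection. This identifies $\D(\theta)$ with $\D_X$, compatibly with filtrations and symbols. If $X$ is projective of genus one, we may take $\theta=\Oo$. This proves (3).
\end{proof}

\section{Explicit Description for One Particle and for ${\mathbf A}^1$}\label{explicit}

We end with two examples. The first shows that $\theta$ cannot be omitted from Theorem \ref{main}. The second recovers the matrices with which we began.

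\subsection{One Particle}
\begin{prop}\label{counter}
Let $X$ be projective of genus $g\neq1$. Then the moduli stack of $\Oo$-framed $\D_X$-bundles with $c_2=1$ is not isomorphic to $\CM_1(X,\Oo)$.
\end{prop}

\begin{proof}
Consider the twisted cotangent bundle of $\PS_1(X,\Oo)$ associated to $\Det_\Lambda^{-1}$, that is, $\CM_1(X,\Lambda)$. Here $P$ is the total space of $\Lambda^{-1}$, with $GL_1$ acting by scaling. The moment map vanishes over the fixed locus $i=0$. So the reduction lies over the open substack $i\neq0$. This substack is $X$, and $\Det_\Lambda$ restricts on it to $\Lambda$. The reduction is therefore the affine bundle over $X$ of connections on $\Lambda^{-1}$.

For $\Lambda=\Oo$ we get $\CM_1(X,\Oo)=T^*X$, which contains a complete curve. By Theorem \ref{main}(2), the $\D_X$-bundles form the bundle of connections on $\theta^{-1}$. A complete curve in that bundle would dominate $X$, and the pullback of $\theta^{-1}$ to its normalization would carry a connection. This is impossible, since $\deg\theta=g-1\neq0$.
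\end{proof}

On ${\mathbf P}^1$ the discrepancy can be seen without Section \ref{covectors}. For $Q=\Oo_x$ we have $\D_X^1\ot Q\cong\Oo(2x)/\Oo$. The lower row of \eqref{Kr diagram} does not split, so $E=\Oo(x)$. Then $\phi$ is a generator of $\Oo(x)/\Oo(-x)$, taken up to scalars. It lifts uniquely to a rational function of degree one with its pole at $x$, and this function is determined up to scalars by its zero. So the $\D_X$-bundles correspond to ordered pairs of distinct points. These form a single $PGL_2$-orbit, whereas $T^*{\mathbf P}^1$ has two orbits.

\begin{remark}
In the proof of \cite[Theorem~5.9]{BN}, the covector is obtained by lifting a morphism to a cone. Such a lift is determined only up to $\Hom(Q,Q\ot\Omega_X)$. Diagram \eqref{F diagram} is what removes this ambiguity in our argument, and it is the point at which half-forms enter.
\end{remark}

\subsection{The Affine Line}
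Let $X={\mathbf A}^1$ and $V=\C[x]^r$. Trivialize $T$ by $\partial$, with $\partial x=x\partial+\lambda$ in $\D^1$. Write $Q=\C^n$, with $x$ acting by a matrix $\sX$, so that $i$ is a map $\C^r\to\C^n$.

Given a Kronecker datum, choose a linear section $v\mapsto\tilde v$ of $\sigma$ and put $jv=x\tilde v-\widetilde{\sX v}\in\C[x]^r$. Changing the section by $h(x)$ changes $j$ by $h(x)(x-\sX)$. By division with remainder, exactly one section makes $j$ a constant map $\C^n\to\C^r$. For this section, $\phi(\tilde v)=\partial\ot v-1\ot\sY v$ for a unique matrix $\sY$.

The only constraint on $(\sX,\sY,i,j)$ is the $\C[x]$-linearity of $\phi$. This says that $x\phi(\tilde v)=\phi(\widetilde{\sX v})+1\ot ijv$, or
\[
\partial\ot\sX v-1\ot(\lambda v+\sX\sY v)=\partial\ot\sX v-1\ot(\sY\sX v-ijv).
\]
This is exactly equation \eqref{CM eq}.

\begin{thebibliography}{MOU}

\bibitem[Be]{Be} A. Beilinson, Coherent sheaves on ${\mathbf P}^n$ and problems of linear algebra, {\em Funct. Anal. Appl.} {\bf 12} (1978), 214--216.

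\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, {\em Ast\'erisque} {\bf 100} (1982).

\bibitem[BN]{BN} D. Ben-Zvi and T. Nevins, Perverse bundles and Calogero-Moser spaces, {\em Compos. Math.} {\bf 144} (2008), 1403--1428. Statements are quoted from arXiv:math/0610097.

\bibitem[BC]{BC} Yu. Berest and O. Chalykh, Ideals of rings of differential operators on algebraic curves (with an appendix by G. Wilson), {\em J. Pure Appl. Algebra} {\bf 216} (2012), 1493--1527.

\bibitem[BW1]{BW1} Yu. Berest and G. Wilson, Automorphisms and ideals of the Weyl algebra, {\em Math. Ann.} {\bf 318} (2000), 127--147.

\bibitem[BW2]{BW2} Yu. Berest and G. Wilson, Ideal classes of the Weyl algebra and noncommutative projective geometry (with an appendix by M. Van den Bergh), {\em Int. Math. Res. Not.} (2002), no.~26, 1347--1396.

\bibitem[Bo]{Bo} A. Bondal, Representations of associative algebras and coherent sheaves, {\em Math. USSR-Izv.} {\bf 34} (1990), 23--42.

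\bibitem[Br]{Br} T. Bridgeland, Equivalences of triangulated categories and Fourier-Mukai transforms, {\em Bull. London Math. Soc.} {\bf 31} (1999), 25--34.

\bibitem[CH]{CH} R. Cannings and M. Holland, Right ideals of rings of differential operators, {\em J. Algebra} {\bf 167} (1994), 116--141.

\bibitem[CX]{CX} D. Choi and S. Xu, Geometric separation of variables for Hodge moduli, arXiv:2612.40665.

\bibitem[CB]{CB} W. Crawley-Boevey, Preprojective algebras, differential operators and a Conze embedding for deformations of Kleinian singularities, {\em Comment. Math. Helv.} {\bf 74} (1999), 548--574.

\bibitem[Gi]{Gi} V. Ginzburg, Lectures on noncommutative geometry, arXiv:math/0506603.

\bibitem[EGA]{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie, {\em Publ. Math. IH\'ES} {\bf 32} (1967).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, {\em The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

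\bibitem[Mi]{Mi} J. Miyachi, Localization of triangulated categories and derived categories, {\em J. Algebra} {\bf 141} (1991), 463--483.

\bibitem[MOU]{MOU} I. Mori, S. Okawa and K. Ueda, Moduli of noncommutative Hirzebruch surfaces, arXiv:1903.06457.

\bibitem[Or1]{Or1} D. Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, {\em Russian Acad. Sci. Izv. Math.} {\bf 41} (1993), 133--141.

\bibitem[Or2]{Or2} D. Orlov, Derived categories of coherent sheaves and triangulated categories of singularities, in {\em Algebra, Arithmetic, and Geometry}, Vol.~II, Progr. Math. {\bf 270}, Birkh\"auser, 2009, 503--531.

\bibitem[Ra]{Ra} E. Rains, The birational geometry of noncommutative surfaces, arXiv:1907.11301.

\bibitem[Wi]{Wi} G. Wilson, Collisions of Calogero-Moser particles and an adelic Grassmannian (with an appendix by I. G. Macdonald), {\em Invent. Math.} {\bf 133} (1998), 1--41.

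\end{thebibliography}

\end{document}
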